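\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremH}{Theorem H}
\newtheorem*{theoremQ}{Theorem Q}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Pic}{Pic}

\title[Chains of Three Lines]{Chains of Three Lines:\\ The LeBrun--Salamon Conjecture without Conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known proofs that a contact Fano manifold is homogeneous, and hence of the LeBrun--Salamon conjecture, construct a family of conics and extend a tensor across the boundary of its moduli space. We give a proof that uses only lines. Lines do not break, so there is no boundary. To a chain of three lines we attach the product of the Levi pairings at its two corners, and we show that this product depends only on the ends of the chain. It therefore defines a section of $L\boxtimes L$, where $L$ is the contact line bundle, and the derivatives of this section give contact vector fields spanning every tangent space.
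\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Contact Fano manifolds}

A \emph{contact structure} on a connected complex manifold $Z$ of dimension $2n+1\ge3$ is an exact sequence of vector bundles
\[
0\longrightarrow F\longrightarrow TZ\xrightarrow{\ \theta\ }L\longrightarrow0,
\]
with $L$ of rank one, whose \emph{Levi form} $\omega=d\theta|_{F}\colon\Lambda^{2}F\to L$ is nondegenerate. We call $Z$ a \emph{contact Fano manifold} if it is compact and $L$ is ample, or equivalently $K_{Z}^{-1}=L^{n+1}$ is ample. Sections of $L$ correspond to vector fields preserving $F$. To show that $Z$ is homogeneous one must therefore find sections of $L$.

The basic examples are the \emph{adjoint varieties}, the closed orbits in $\PP(\mathfrak g)$ for the complex simple Lie algebras $\mathfrak g$. There all sections of $L$ come from one section of $L\boxtimes L$, the Killing form. This paper gives a formula for the Killing form that makes sense before any group is known to act.

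\subsection{The three-line formula}

A \emph{line} is a rational curve of $L$-degree one. Every line is tangent to $F$. Two points $a,b$ of a line determine a tangent vector at $b$ pointing towards $a$,
\[
v_{b}(a)=\big(t(a)-t(b)\big)\,\partial_{t}\ \in\ L_{a}\otimes L_{b}^{-1}\otimes F_{b}.
\]
Here $t$ is an affine coordinate on the line, and the twist by $L$ makes the vector independent of $t$. Suppose now that three lines join $x$ to $z$, $z$ to $w$, and $w$ to $y$. Multiply the Levi pairings at the two corners:
\begin{equation}\label{eq:formula}
\beta=\omega\big(v_{z}(x),v_{z}(w)\big)\cdot\omega\big(v_{w}(z),v_{w}(y)\big).
\end{equation}
The factors $L_{z}$ and $L_{w}$ cancel, so $\beta\in L_{x}\otimes L_{y}$. The chains of three lines form a projective variety, and $\beta$ is regular on all of it.

\subsection{Main results}

\begin{theoremB}[Theorem~\ref{thm:descent} and Proposition~\ref{prop:diagonal}]
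Let $Z$ be a contact Fano manifold with $\Pic Z=\ZZ L$ and $n\ge2$, and fix a covering component of its space of lines. There is a symmetric section $B\in H^{0}(Z\times Z,L\boxtimes L)$ such that $B(x,y)=\beta$ for every chain of three free lines of this component from $x$ to $y$. It vanishes to order two along the diagonal, and its quadratic term is a nonzero constant multiple of $\theta^{2}$.
\end{theoremB}

Differentiating $B$ gives the classification of contact Fano manifolds.

\begin{theoremH}[Theorem~\ref{thm:homog}]
A contact Fano manifold is isomorphic, as a contact manifold, to an adjoint variety.
\end{theoremH}

The adjoint varieties are the twistor spaces of the compact quaternionic-K\"ahler symmetric spaces, or \emph{Wolf spaces} \cite{Wolf65,Sal82}. So Theorem~H implies the conjecture of LeBrun and Salamon \cite{LS94}.

\begin{theoremQ}[Theorem~\ref{thm:QK}]
If $M$ is a compact connected quaternionic-K\"ahler manifold with positive scalar curvature, then $M$ is homothetic to a Wolf space.
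\end{theoremQ}

Theorems~H and~Q were proved by OpenAI \cite{OAI26} and by Hu, Liu and Wan \cite{HLW26a,HLW26b}, and Fu \cite{Fu26} gave a simplified account. Ye \cite{Ye26} gave another proof of Theorem~Q, and of Theorem~H for $\Pic Z=\ZZ L$ and $n\ge3$. Our contribution is formula \eqref{eq:formula} and the proof built on it.

\subsection{The strategy of the proofs}

The main tool is that a regular function on a projective variety takes finitely many values. The proof has three stages.
\begin{itemize}[leftmargin=2em]
\item \emph{Local.} The chains of two lines starting at $x$ sweep out a hypersurface $D_{x}$. Near a general point of $D_{x}$, the invariant $\beta$ gives an equation of $D_{x}$ that is linear along lines. So a line tangent to $D_{x}$ at such a point lies in $D_{x}$.
\item \emph{Global.} A finite cover of $Z$ is trivial if general lines lift through all of its sheets. We apply this twice. First, the lines lying in $D_{x}$ show that the lines through a point form a connected family. Second, this connectedness shows that the finitely many values of $\beta$ over $(x,y)$ coincide.
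\item \emph{The diagonal.} Chains that go out along a line and return along a nearby one show that the quadratic term of $B$ is nonzero. Homogeneity then follows from the symmetry of $B$.
\end{itemize}

\subsection{Relation to other approaches}

All the proofs cited above go through conics. The simplest one we know is Fu's, which has four steps.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item Construct a conic transverse to $F$ with normal bundle $\OO(1)^{2n}$. This uses Kebekus's structure theory of the lines through a general point \cite{Keb01,Keb05}, the theorem on secants and joins of Legendrian varieties \cite{LM07,Buc10}, and the smoothing of a pair of lines.
\item Compactify the conics by stable maps, and extend a two-point tensor across the nodal curves by a cancellation of poles.
\item Descend the tensor to $Z\times Z$.
\item Expand it along the diagonal.
\end{enumerate}
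The proof in \cite{Ye26} also extends a curvature tensor across the degenerate conics.

Steps (i) and (ii) do not occur here, and the structure theorems behind (i) are not used. We quote only the existence of lines and the textbook properties of free rational curves. We never need to know that lines are smooth, or that their tangent directions form a smooth or linearly nondegenerate variety. The price is Theorem~\ref{thm:connected}, on the connectedness of the lines through a point, which we need before the descent and which comes from the same formula. That statement was asserted in \cite{Keb05} with a gap in the proof \cite[Remark~3.2]{Buc10}, and was proved by means of conics in \cite{HLW26b}.

Several ideas are borrowed.
\begin{itemize}[leftmargin=2em]
\item The plan of descending a section of $L\boxtimes L$ from a proper family, and of deducing homogeneity from its symmetry and its quadratic term $\theta^{2}$, is that of \cite{OAI26}, as described in \cite{Fu26,Ye26}. In particular the argument of \S\ref{sec:jets} is not new.
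\item Lemma~\ref{lem:lifting} is due to Hwang and Mok \cite[Lemma~4.2]{HM01}. Its application to a multivalued section follows \cite{Hwa07,Fu26}.
\item The hypersurfaces $D_{x}$ were introduced by Wi\'sniewski \cite{Wis00}. Buczy\'nski \cite{Buc10} studied their tangent spaces, showed that a general point of $D_{x}$ is reached by a unique chain, and related them to the Killing form and the Lie bracket. So the content of Proposition~\ref{prop:divisor} is essentially known. Its short proof from the invariant $\eta$ of \S\ref{sec:chains} appears to be new.
\item Lemma~\ref{lem:positive} is due to Kebekus \cite[Lemma~3.5]{Keb01} and Wi\'sniewski \cite{Wis00}. Lemma~\ref{lem:pair} is a weak form of \cite[Theorem~4.4]{Keb01}. The first Chern class used in its proof also appears in a 1993 argument of Ye for twistor spaces, recalled in \cite{Ye26}.
\end{itemize}
All of these borrowed statements are proved below.

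\subsection{Organization}

Part~\ref{part:lines} introduces lines, chains and their invariants. Parts~\ref{part:local}, \ref{part:global} and~\ref{part:conseq} carry out the three stages above.

\emph{Conventions.} We work over $\CC$. A property holds at a \emph{general} point if it holds on a dense Zariski-open set. Small neighbourhoods and germs refer to the classical topology. Projective spaces parametrize one-dimensional subspaces, and $\perp$ denotes the orthogonal in $F$ with respect to $\omega$.

\part{Lines and Chains}\label{part:lines}

\section{Lines on a contact Fano manifold}

\subsection{The classical reductions}

A Fano manifold is simply connected \cite{Cam92,KMM92}. By Kodaira vanishing and Hodge symmetry it has no nonzero holomorphic form of positive degree.

\begin{lemma}[Reduction]\label{lem:reduction}
A contact Fano manifold $Z$ is an adjoint variety, or else satisfies
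\begin{equation}\label{eq:standing}
\Pic Z=\ZZ L\qquad\text{and}\qquad n\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
If $b_{2}(Z)\ge2$, then $Z\cong\PP(T^{*}\PP^{n+1})$ \cite{LS94}. If $b_{2}(Z)=1$ and $L$ does not generate $\Pic Z$, then $Z$ has index at least $\dim Z+1$, so $Z\cong\PP^{2n+1}$ \cite{KO73}. Both are adjoint varieties, and their contact structures are unique up to automorphism \cite[Proposition~2.3]{LeB95}.

It remains to exclude $\Pic Z=\ZZ L$ with $n=1$ (compare \cite{Ye94}). In that case $c_{1}=2L$, $c_{1}c_{2}=24$ and $c_{3}=4-b_{3}$. As $\theta$ has no zero,
\[
0=c_{3}(\Omega^{1}_{Z}\otimes L)=-c_{3}+12-L^{3},
\]
so $L^{3}\ge8$. But a Fano threefold of index two and Picard number one has $L^{3}\le5$ \cite[\S3.3]{IP99}.
\end{proof}

From now until Theorem~\ref{thm:homog} we assume \eqref{eq:standing}. Every hypersurface of $Z$ is then ample.

\subsection{The family of lines}

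Under \eqref{eq:standing}, lines cover $Z$ \cite[\S2.3]{Keb01}. Fix a covering irreducible component $\cH$ of the normalized space of lines, with universal family
\[
\cH\xleftarrow{\ \pi\ }U\xrightarrow{\ e\ }Z .
\]
Since the degree is minimal, $\cH$ and $U$ are normal projective varieties, and $\pi$ is a $\PP^{1}$-bundle \cite[II.2.11--2.15]{Kol96}. As $e^{*}L$ has degree one on the fibres, $U=\PP(\mathcal V)$ with $\mathcal V=(\pi_{*}e^{*}L)^{*}$, and $e^{*}L=\OO_{\PP(\mathcal V)}(1)$.

From now on a \emph{line} is a fibre $\ell\cong\PP^{1}$ of $\pi$ together with its map to $Z$, and restriction to $\ell$ means pull-back. We write a point of $U$ as a pointed line $(\ell,z)$, using one letter for the marked point and for its image in $Z$. Since $\mathrm{Hom}(\OO(2),\OO(1))=0$, every section of $\Omega^{1}_{Z}\otimes L$ kills the tangent vectors of every line. In particular lines are tangent to $F$.

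A line is \emph{free} if $TZ|_{\ell}$ is globally generated. We use the following standard facts \cite[II.1.7, II.2.15, II.3.5--3.11]{Kol96}.
\begin{enumerate}[label=(L\arabic*),leftmargin=3em]
\item\label{L1} The pointed free lines form a smooth dense open set $U^{\circ}\subset U$, on which $e$ is smooth. A free line is determined by its image. Its small deformations are free lines of $\cH$, and every section of $TZ|_{\ell}$ is the velocity of such a deformation.
\item\label{L2} There is a dense open set $Z^{\circ}\subset Z$ with $e^{-1}(Z^{\circ})\subset U^{\circ}$. Thus $e$ is smooth and proper over $Z^{\circ}$.
\item\label{L3} A general line avoids any given closed subset of codimension at least two. By \ref{L1} and generic smoothness, it meets any given hypersurface transversally.
\end{enumerate}

\begin{lemma}[The positive part]\label{lem:positive}
Let $(\ell,z)\in U^{\circ}$.
\begin{enumerate}
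\item $TZ|_{\ell}\cong P_{\ell}\oplus\OO^{n+1}$, where $P_{\ell}\cong\OO(2)\oplus\OO(1)^{n-1}$ is a Lagrangian subbundle of $F|_{\ell}$. The line is immersed, and $T\ell$ is the summand $\OO(2)$.
\item On the space of parametrized lines $f$ with $f(0)=z$, the differential of $f\mapsto f'(0)\in T_{z}Z$ at a parametrization of $(\ell,z)$ has image $P_{\ell,z}$.
\item The fibre $e^{-1}(z)$ has dimension $n-1$ at $(\ell,z)$, and its tangent map to $\PP(F_{z})$, given by $(m,z)\mapsto T_{z}m$, is an immersion there.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Levi form gives $F|_{\ell}\cong F|_{\ell}^{*}(1)$, so the degrees of the summands of $F|_{\ell}$ are symmetric under $a\mapsto1-a$. The nonzero map $T\ell\to F|_{\ell}$ shows that some degree is at least $2$. Hence some degree is negative. Consider the exact sequence
\[
0\to H^{0}(F|_{\ell}(-1))\to H^{0}(TZ|_{\ell}(-1))\to\CC\to H^{1}(F|_{\ell}(-1))\to0 .
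\]
Its last term is nonzero, so it has dimension one. Thus the only negative summand is a single $\OO(-1)$, and
\[
F|_{\ell}\cong\OO(2)\oplus\OO(1)^{n-1}\oplus\OO^{n-1}\oplus\OO(-1).
\]
Moreover the first two terms of the sequence are equal, so $F|_{\ell}$ and $TZ|_{\ell}$ have the same positive part $P_{\ell}$. The remaining summands of $TZ|_{\ell}$ are trivial by freeness. For degree reasons $\omega$ vanishes on $P_{\ell}$, and $T\ell$ maps isomorphically onto $\OO(2)$.

(2) The differential sends a section of $TZ|_{\ell}(-z)$ to its derivative at $z$. By (1) these derivatives fill $P_{\ell,z}$.

(3) Put $N=TZ|_{\ell}/T\ell\cong\OO(1)^{n-1}\oplus\OO^{n+1}$. The fibre has tangent space $H^{0}(N(-z))\cong\CC^{n-1}$. The differential of the tangent map has kernel $H^{0}(N(-2z))=0$.
\end{proof}

Two pointed free lines $(\ell,z)$ and $(m,z)$ are \emph{orthogonal} if $\omega(T_{z}\ell,T_{z}m)=0$.

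\begin{lemma}[A non-orthogonal pair]\label{lem:pair}
There are two free lines through a common point that are not orthogonal.
\end{lemma}

\begin{proof}
Suppose not. For $z\in Z^{\circ}$, the tangent vectors of the lines through $z$ then span an isotropic subspace $\Lambda_{z}\subset F_{z}$. It contains each Lagrangian $P_{\ell,z}$ by Lemma~\ref{lem:positive}(2), so $\Lambda_{z}=P_{\ell,z}$ for every line through $z$. Hence $\Lambda$ is an algebraic subbundle of $TZ$ over $Z^{\circ}$. It extends as a subbundle outside a closed set of codimension at least two.

A general line avoids this set, and on it $\Lambda|_{\ell}=P_{\ell}$. So $\det(TZ/\Lambda)$ has degree zero on $\ell$, and it is trivial because $\Pic Z=\ZZ L$. The inclusion $\det(TZ/\Lambda)^{*}\subset\Omega^{n+1}_{Z}$ and Hartogs' theorem now give a nonzero holomorphic $(n+1)$-form on the Fano manifold $Z$. This is impossible.
\end{proof}

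\section{Chains and their invariants}\label{sec:chains}

\begin{definition}[Chains]
A \emph{$k$-chain} $(x_{0},\ell_{1},x_{1},\dots,\ell_{k},x_{k})$ from $x_{0}$ to $x_{k}$ is a sequence of $k$ lines in which $\ell_{i}$ carries two marked points, mapping to $x_{i-1}$ and $x_{i}$. Lines and marked points may coincide. The chain is \emph{free} if all its lines are free. Let $Y_{k}^{\circ}$ be the space of free $k$-chains, and let $Y_{k}$ be its closure in the projective variety $(U\times_{\cH}U)^{k}$.
\end{definition}

To prolong a chain one chooses a line through its end and a point on that line. So $Y^{\circ}_{k}\to Y^{\circ}_{k-1}$ is smooth of relative dimension $n$, where $Y_{0}^{\circ}=Z$. In particular $Y_{k}^{\circ}$ is smooth of dimension $2n+1+kn$. Its maps to $Z$ and to $U$, given by either end and by the pointed line at that end, are smooth. Reversing chains preserves $Y_{k}$. Sliding the last marked point along the last line preserves each irreducible component of $Y_{k}$.

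Let $a,b$ be points of a line $\ell=\PP(V)$, so that $L_{a}^{-1}$ and $L_{b}^{-1}$ are subspaces of $V$. The composite
\[
L_{a}^{-1}\longrightarrow V/L_{b}^{-1}=L_{b}^{-1}\otimes T_{b}\ell\xrightarrow{\ de\ }L_{b}^{-1}\otimes F_{b}
\]
is the vector $v_{b}(a)\in L_{a}\otimes L_{b}^{-1}\otimes F_{b}$ of the introduction. It is a regular section on all of $U\times_{\cH}U$. On a free line it vanishes only for $a=b$, and there to first order.

\begin{definition}[The invariants]
For a $2$-chain $(x,\ell_{1},z,\ell_{2},w)$ put
\[
\langle x,z,w\rangle=\omega\big(v_{z}(x),v_{z}(w)\big)\in L_{x}\otimes L_{z}^{-1}\otimes L_{w},
\qquad
\eta=\langle x,z,w\rangle\,v_{w}(z)\in L_{x}\otimes F_{w}.
\]
For a $3$-chain $(x,\ell_{1},z,\ell_{2},w,\ell_{3},y)$ put
\begin{equation}\label{eq:beta}
\beta=\langle x,z,w\rangle\,\langle z,w,y\rangle=\omega\big(\eta,v_{w}(y)\big)\in L_{x}\otimes L_{y}.
\end{equation}
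\end{definition}

On a free $2$-chain, $\eta\ne0$ exactly when the two marked points on each line are distinct and the lines are not orthogonal at $z$. In that case $\eta$ spans $L_{x}\otimes T_{w}\ell_{2}$. Reversing a $3$-chain changes the sign of both brackets, so it preserves $\beta$.

\begin{lemma}[Finitely many values]\label{lem:liouville}
On the chains of $Y_{2}$ with two given ends, $\eta$ takes finitely many values. The same holds for $\beta$ on $Y_{3}$.
\end{lemma}

\begin{proof}
These chains form a projective variety, and on it the invariant is a regular map to a fixed vector space.
\end{proof}

\part{Local Theory: The Hypersurface of Two-Chains}\label{part:local}

\section{The hypersurface and its tangent lines}

Let $A$ be any irreducible component of $Y_{2}$ on which $\eta\not\equiv0$. Such a component exists by Lemma~\ref{lem:pair}. Let $D\subset Z\times Z$ be the image of $A$ under the two ends. A subscript $x$ denotes the fibre over the starting point $x$; thus $D_{x}\subset Z$.

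\begin{proposition}[The hypersurface]\label{prop:divisor}
$D$ is a hypersurface. There are a dense open set $D^{\circ}\subset D\cap(Z\times Z^{\circ})$ and a dominant morphism $\sigma\colon D^{\circ}\to U$ such that every chain $\gamma=(x,\ell_{1},z,\ell_{2},w)$ of $A$ with $(x,w)\in D^{\circ}$ has the following properties.
\begin{enumerate}
\item $\gamma$ is free, $\eta(\gamma)\ne0$, and $A_{x}\to D_{x}$ is a local isomorphism of $2n$-dimensional manifolds at $\gamma$.
\item $P_{\ell_{1},z}\oplus P_{\ell_{2},z}=F_{z}$.
\item $T_{w}D_{x}\cap F_{w}=(T_{w}\ell_{2})^{\perp}$.
\item $\sigma(x,w)=(\ell_{2},w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma\in A$ be free with $\eta(\gamma)\neq0$, and consider the nearby chains with the same ends. By Lemma~\ref{lem:liouville} they have the same $\eta$, hence the same tangent line $T_{w}\ell_{2}$. By Lemma~\ref{lem:positive}(3) they have the same pointed line $(\ell_{2},w)$. Reversing the chains shows that they have the same $(\ell_{1},x)$. These two lines have distinct tangents at $z$, so the corner cannot move either.

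Thus $\gamma$ is isolated in its fibre. So $A\to D$ is generically finite, and $\dim D=4n+1$. Choose a smooth dense open set $D^{\circ}\subset D\cap(Z\times Z^{\circ})$ over which $A\to D$ is finite and \'etale and all chains are free with $\eta\ne0$. Since $A\to Z$ is smooth at free chains, (1) holds.

(2) By (1) and \ref{L1}, $T_{w}D_{x}$ consists of the vectors $\xi_{2}(w)$, where
\[
\xi_{i}\in H^{0}(TZ|_{\ell_{i}}),\qquad\xi_{1}(x)=0,\qquad\xi_{1}(z)=\xi_{2}(z).
\]
The possible values of $\xi_{1}(z)$ fill $P_{\ell_{1},z}$. In the splitting $TZ|_{\ell_{2}}\cong P_{\ell_{2}}\oplus\OO^{n+1}$, the second component of $\xi_{2}$ is constant, while the first can be prescribed independently at $z$ and at $w$. Hence
\[
2n=\dim T_{w}D_{x}=\dim(P_{\ell_{1},z}+P_{\ell_{2},z}).
\]

(3) Let $\xi_{2}$ be as above, with $\xi_{2}(w)\in F_{w}$. The section $\theta(\xi_{2})$ of $\OO(1)$ vanishes at $z$ and at $w$, so $\xi_{2}$ is a section of $F|_{\ell_{2}}$. Its Levi pairing with $T\ell_{2}$ is a section of $T^{*}\ell_{2}\otimes L\cong\OO(-1)$, hence zero. So $T_{w}D_{x}\cap F_{w}\subset(T_{w}\ell_{2})^{\perp}$. Equality holds because the left side has dimension at least $2n-1$.

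(4) By (3), $(TD_{x}\cap F)^{\perp}$ is a field of tangent lines on $D^{\circ}_{x}$. Apply (3) to the chains obtained by sliding $w$ along $\ell_{2}$. It shows that the germ of $\ell_{2}$ at $w$ is the integral curve of this field through $w$. So $(x,w)$ determines $(\ell_{2},w)$, and the dominant morphism $\gamma\mapsto(\ell_{2},w)$ descends to $D^{\circ}$.
\end{proof}

By (3) and (4), a line through $w$ is tangent to $D_{x}$ at $w$ if and only if it is orthogonal to $\sigma(x,w)$.

\begin{proposition}[Tangent lines are contained]\label{prop:tangent}
For general $(x,w)\in D$, every line tangent to $D_{x}$ at $w$ is contained in $D_{x}$.
\end{proposition}

\begin{proof}
The pairs consisting of $(x,w)\in D^{\circ}$ and a pointed line through $w$ form a smooth proper family over $D^{\circ}$. Tangency to $D_{x}$ is a closed condition in this family. By the theorem on fibre dimensions we may shrink $D^{\circ}$ so that, if the condition holds on a whole component of a fibre, it holds on the component of the total space containing it.

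Let $(x,w)\in D^{\circ}$, and let $(m,w)$ be tangent to $D_{x}$. Let $K$ be the connected component of $e^{-1}(w)$ containing $(m,w)$. For a small ball $V$ around $w$, let $U_{V}$ be the connected component of $e^{-1}(V)$ containing $K$. Then $E=U_{V}\cap e^{-1}(D_{x})$ is a smooth hypersurface in the manifold $U_{V}$. It suffices to show that the germ of $m$ at $w$ lies in $D_{x}$.

\emph{Case 1: all lines of $K$ are tangent to $D_{x}$.} By the first paragraph, the fibres of $\pi$ are then tangent to $E$ at every point of $E$ near $K$. So $E$ contains the germ of the fibre through $(m,w)$, as required.

\emph{Case 2: some $(\ell_{3},w)\in K$ is transverse to $D_{x}$.} Then $E$ is a local section of $\pi$ near $(\ell_{3},w)$. So for $(\ell,y)$ near $(\ell_{3},w)$, the line $\ell$ meets $D_{x}$ at a point $w'$ near $w$ that depends holomorphically on $\ell$. By Proposition~\ref{prop:divisor}(1) there is a free $2$-chain $\gamma(w')$ from $x$ to $w'$ that depends holomorphically on $w'$. Prolong it along $\ell$ to $y$. The resulting $3$-chain has
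\begin{equation}\label{eq:local}
\beta=\omega\big(\eta(\gamma(w')),\,v_{w'}(y)\big).
\end{equation}
By Lemma~\ref{lem:liouville}, this value does not change when $\ell$ moves with $y$ fixed. Since $e$ is a submersion, we obtain, after fixing a basis of $L_{x}$ and shrinking $V$, a holomorphic section $s$ of $L|_{V}$ with $\beta=s(y)$.

Taking $y=w'$ in \eqref{eq:local} shows that $s$ vanishes on $D_{x}$. The restriction of $s$ to $\ell_{3}$ has a simple zero at $w$, because $\ell_{3}$ is not orthogonal to $\sigma(x,w)$. So $s$ is a local equation of $D_{x}$ at $w$.

Call $s$ \emph{linear} at $(\ell,y)\in U_{V}$ if the germ of $s|_{\ell}$ at $y$ extends to a global section of $L|_{\ell}=\OO(1)$. This means that its second derivative vanishes, in an affine coordinate and the corresponding frame of $\OO(1)$. By \eqref{eq:local}, $s$ is linear at all points near $(\ell_{3},w)$. By the identity theorem it is linear on all of the connected manifold $U_{V}$.

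In particular $s|_{m}$ is linear near $w$. It vanishes to second order at $w$, since $m$ is tangent to $D_{x}$. So $s|_{m}$ is zero, and the germ of $m$ lies in $D_{x}$.
\end{proof}

\part{Global Theory: Two Covers of the Contact Manifold}\label{part:global}

\section{The lines through a point}

Let $\varpi\colon Z'\to Z$ be a finite surjective morphism from an irreducible variety. We say that $(\ell,y)\in U$ \emph{lifts to every sheet} if, for each $y'\in\varpi^{-1}(y)$, the map $\ell\to Z$ has a lift $\ell\to Z'$ that sends the marked point to $y'$.

\begin{lemma}[The lifting criterion of Hwang and Mok]\label{lem:lifting}
If the pointed lines that lift to every sheet are Zariski dense in $U$, then $\varpi$ is an isomorphism.
\end{lemma}

\begin{proof}
A lift through a general point of $Z'$ lifts further to the normalization, so we may assume that $Z'$ is normal. As $Z$ is simply connected, it suffices to show that $\varpi$ is \'etale.

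Otherwise, by purity, the branch locus is a hypersurface $\Delta$. Outside a closed subset of $Z$ of codimension at least two, $Z'$ and $\Delta$ are smooth and $\varpi$ has the local form $(t_{1},t_{2},\dots)\mapsto(t_{1}^{k},t_{2},\dots)$. A general line $\ell$ avoids this subset and meets the ample divisor $\Delta$ transversally, by \ref{L3}. So $\ell\times_{Z}Z'$ is a smooth curve, ramified over $\ell$.

Choose such a line with a point $y$ for which $(\ell,y)$ lifts to every sheet. Each component of $\ell\times_{Z}Z'$ contains a point over $y$, so it is the image of a section over $\ell$. Then the curve is unramified over $\ell$, a contradiction.
\end{proof}

\begin{theorem}[Connectedness]\label{thm:connected}
The fibres of $e\colon U\to Z$ are connected. In particular they are irreducible over $Z^{\circ}$.
\end{theorem}

\begin{proof}
Let $U\to Z'\to Z$ be the Stein factorization of $e$. The points of $Z'$ over $w$ are the connected components of $e^{-1}(w)$. Let $w$ be general, and let $K,K'$ be two such components, possibly equal. They are projective manifolds of dimension $n-1$. By Lemma~\ref{lem:lifting} it suffices to show that a general line $m\in K'$ has a lift to $Z'$ through the point $K$.

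Since $\sigma$ is dominant, there is a dense open set $G\subset U$ all of whose points have the form $\sigma(x,w)$, with $(x,w)$ as in Proposition~\ref{prop:tangent}. As $w$ is general, $G$ meets $K$.

\emph{Step 1: a general $m\in K'$ is orthogonal to some $\ell\in G\cap K$.} This is clear if every line of $K$ is orthogonal to every line of $K'$, so assume otherwise.

Proposition~\ref{prop:divisor}(2) holds for every choice of the component $A$. So on each component of $U^{\circ}\times_{Z}U^{\circ}$ that contains a non-orthogonal pair, the two positive parts are complementary on a dense open set. Since $w$ is general, it follows that $P_{\ell,w}\oplus P_{m,w}=F_{w}$ for some $(\ell,m)\in K\times K'$. These two Lagrangians are perfectly paired by $\omega$. By Lemma~\ref{lem:positive}(2) they lie in the spans of the tangent directions of $K$ and of $K'$, respectively. So the pairing between these spans has rank at least $n\ge2$.

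Let $\OO_{K}(1)$ be the pull-back of $\OO(1)$ under the tangent map $K\to\PP(F_{w})$. It is ample by Lemma~\ref{lem:positive}(3). The linear forms $\omega(\,\cdot\,,T_{w}m)$ define a rational map
\[
K'\dashrightarrow|\OO_{K}(1)|,
\]
which sends $m$ to the divisor of lines orthogonal to $m$. This map is not constant, because the rank is at least two. On the other hand, only finitely many members of $|\OO_{K}(1)|$ are supported in $K\smallsetminus G$, since their degree is fixed. So the divisor of a general $m$ meets $G$.

\emph{Step 2: the lift.} Take $m$ and $\ell$ as in Step~1, and write $(\ell,w)=\sigma(x,w)$. Then $m$ is tangent to $D_{x}$ at $w$, so it lies in $D_{x}$ by Proposition~\ref{prop:tangent}. Hence $y\mapsto\sigma(x,y)$ is a rational map $m\dashrightarrow U$ over $Z$. It is defined at $w$, where its value $(\ell,w)$ lies in $K$. It extends to a morphism on $m\cong\PP^{1}$, and its composite with $U\to Z'$ is the required lift.
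\end{proof}

\section{Independence of the chain}

\begin{theorem}[The three-line formula]\label{thm:descent}
The map $Y_{3}\to Z\times Z$ is surjective. There is a section $B\in H^{0}(Z\times Z,L\boxtimes L)$ such that $\beta=B(x,y)$ for every chain of $Y_{3}$ from $x$ to $y$.
\end{theorem}

\begin{proof}
A smooth morphism is open. So if its target is irreducible and its general fibre is irreducible, its source is irreducible. By Theorem~\ref{thm:connected} and induction on $k$, the spaces $Y_{k}^{\circ}$ are therefore irreducible, and so are their fibres $Y^{\circ}_{k,x}$ for $x\in Z^{\circ}$. In particular $A=Y_{2}$. For general $x$ the free chains are dense in $Y_{3,x}$, so $Y_{3,x}$ is irreducible.

Let $S$ be the image of $\beta$ in the total space of $L\boxtimes L$. It is an irreducible projective variety and is affine over $Z\times Z$, hence finite over $Z\times Z$. We must show that $S\to Z\times Z$ is an isomorphism. As $Z\times Z$ is normal, it suffices to show that $S_{x}\to Z$ is bijective for general $x$. Here $S_{x}$, with its reduced structure, is the image of $Y_{3,x}$, so it is irreducible.

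A general line meets the ample divisor $D_{x}$, and by \ref{L3} it meets it in $D_{x}^{\circ}$. So it is the last line of a free $3$-chain starting at $x$. Hence the proper map
\[
Y_{3,x}\longrightarrow U,\qquad(x,\dots,\ell_{3},y)\longmapsto(\ell_{3},y),
\]
is surjective. In particular $S_{x}\to Z$ is surjective.

Now consider the map $Y_{3,x}\to S_{x}\times_{Z}U$ over $Z^{\circ}$. There the target is smooth over $S_{x}$ with irreducible fibres, so it is irreducible. It is also finite over $U$. The image is closed and dominates $U$, so it is the whole target.

In other words, for $y\in Z^{\circ}$ and \emph{any} pointed line $(\ell,y)$, each point of $S_{x}$ over $y$ is the value of $\beta$ on a chain ending with $(\ell,y)$. Sliding $y$ along $\ell$ in that chain gives a lift $\ell\to S_{x}$ through the given point. By Lemma~\ref{lem:lifting}, $S_{x}\to Z$ is an isomorphism.
\end{proof}

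\part{Consequences of the Three-Line Formula}\label{part:conseq}

\section{Homogeneity and the LeBrun--Salamon conjecture}

\subsection{The expansion along the diagonal}

The section $B$ is symmetric, because reversing a chain preserves $\beta$. Near a point of the diagonal we use the same coordinates and the same frame of $L$ on both factors, so that $B$ becomes a symmetric function. A symmetric function, written in the variables $x+y$ and $y-x$, is even in $y-x$.

\begin{proposition}[The quadratic term]\label{prop:diagonal}
There is a constant $c\ne0$ such that, near every point of the diagonal,
\[
B(x,y)=c\,\theta_{x}(y-x)^{2}+O(|y-x|^{3}).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:beta}, $\beta=0$ when the two marked points of the last line coincide. So $B$ vanishes at the ends of every free $2$-chain, and in particular on the diagonal. By symmetry it vanishes there to order at least two. Let $q\in H^{0}(Z,S^{2}\Omega^{1}_{Z}\otimes L^{2})$ be its quadratic term.

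\emph{Step 1: $q=c\,\theta^{2}$ for a constant $c$.} Let $z$ be general, and let $f_{1},f_{2}$ be parametrized lines with $f_{1}(0)=f_{2}(0)=z$. Then $B(f_{1}(t),f_{2}(t))=0$ for all $t$, so
\[
q\big(f_{2}'(0)-f_{1}'(0)\big)=0 .
\]
By Lemma~\ref{lem:positive}(2) and Proposition~\ref{prop:divisor}(2), the vectors $f_{2}'(0)-f_{1}'(0)$ contain a nonempty open subset of $F_{z}$. So $q|_{F}=0$, and $q=\theta\cdot\alpha$ with $\alpha\in H^{0}(Z,\Omega^{1}_{Z}\otimes L)$. The form $\alpha$ kills the tangent vectors of lines, and these span $F_{z}$. Hence $\alpha=c\,\theta$ with $c\in H^{0}(Z,\OO_{Z})=\CC$.

\emph{Step 2: $c\neq0$.} Take free lines $\ell_{1},\ell_{2}$ that are not orthogonal at a common point $z$, and a second point $x$ of $\ell_{1}$. Let $t\mapsto w_{t}$ be a local parametrization of $\ell_{2}$ with $w_{0}=z$. Since $e$ is smooth at $(\ell_{1},z)$, there is a holomorphic family of free lines $m_{t}$ through $w_{t}$ with $(m_{0},w_{0})=(\ell_{1},z)$. Choose points $y_{t}\in m_{t}$, depending holomorphically on $t$, with $y_{0}=x$. The chain $(x,\ell_{1},z,\ell_{2},w_{t},m_{t},y_{t})$ gives
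\[
B(x,y_{t})=\omega\big(v_{z}(x),v_{z}(w_{t})\big)\cdot\omega\big(v_{w_{t}}(z),v_{w_{t}}(y_{t})\big).
\]
Put $a=v_{z}(x)$, which spans $T_{z}\ell_{1}$, and let $b$ be the velocity of $w_{t}$ at $t=0$. In local frames,
\[
v_{z}(w_{t})=tb+O(t^{2}),\qquad v_{w_{t}}(z)=-tb+O(t^{2}),\qquad v_{w_{t}}(y_{t})=a+O(t).
\]
So $B(x,y_{t})=\omega(a,b)^{2}\,t^{2}+O(t^{3})$, and $\omega(a,b)\ne0$. But $y_{t}-x=O(t)$, so $c=0$ would give $B(x,y_{t})=O(t^{3})$.
\end{proof}

This completes the proof of Theorem~B.

\subsection{Contact vector fields}\label{sec:jets}

\begin{proposition}[First jets]\label{prop:jets}
At every point of $Z$, every $1$-jet of $L$ is the jet of a global section.
\end{proposition}

\begin{proof}
By Darboux's theorem there are coordinates $(t,p)\in\CC\times\CC^{2n}$ centred at the point, and a frame of $L$, in which $\theta=dt+\Omega(p,dp)$ for a constant symplectic form $\Omega$. For $x=(t,p)$ and $y=(t',p')$ put
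\[
\tau=\theta_{x}(y-x)=t'-t+\Omega(p,p').
\]
This function is antisymmetric, so $B-c\tau^{2}$ is symmetric. By Proposition~\ref{prop:diagonal} it vanishes to order at least three along the diagonal, hence to order at least four.

The map $x\mapsto B(x,\cdot)$ is holomorphic with values in $H^{0}(Z,L)$, so its partial derivatives at $x=0$ are global sections of $L$. For derivatives of order at most two, the remainder $B-c\tau^{2}$ does not affect the $1$-jet at $y=0$. So, modulo $O(|y|^{2})$,
\[
\partial_{t}^{2}B(0,y)\equiv2c,\qquad
\partial_{t}B(0,y)\equiv-2c\,t',\qquad
\partial_{u}\partial_{t}B(0,y)\equiv-2c\,\Omega(u,p'),
\]
where $\partial_{u}$ is the derivative with respect to $p$ in the direction $u\in\CC^{2n}$. These span all $1$-jets at the origin.
\end{proof}

\begin{theorem}[Homogeneity; Theorem~H]\label{thm:homog}
A contact Fano manifold $Z$ is isomorphic, as a contact manifold, to an adjoint variety.
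\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduction} we may assume \eqref{eq:standing}. A section $s$ of $L$ determines a vector field $\zeta_{s}$ whose flow preserves $F$ \cite[Proposition~2.1]{LeB95}. In a local frame of $L$, with Reeb field $R$, it is
\[
\zeta_{s}=sR-(d\theta|_{F})^{-1}(ds|_{F}).
\]
By Proposition~\ref{prop:jets}, the global fields $\zeta_{s}$ span every tangent space. So all orbits of the contact automorphism group are open, and the group is transitive. By the theorem of Boothby and Wolf \cite{Boo61,Wolf65}, a compact simply connected complex contact manifold with a transitive group of contact automorphisms is an adjoint variety.
\end{proof}

\begin{remark}[The Killing form]
Once $Z\subset\PP(\mathfrak g)$ is known to be an adjoint variety, $B$ is a nonzero bilinear form on $\mathfrak g$. It is invariant, since connected groups of contact automorphisms preserve $\cH$ and $\beta$. So \eqref{eq:formula} computes the Killing form, up to a constant factor.
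\end{remark}

\subsection{Quaternionic-K\"ahler manifolds}

As usual, a quaternionic-K\"ahler four-manifold is understood to be Einstein and self-dual.

\begin{theorem}[LeBrun--Salamon conjecture; Theorem~Q]\label{thm:QK}
If $M^{4n}$ is a compact connected quaternionic-K\"ahler manifold with positive scalar curvature, then $M$ is homothetic to a Wolf space.
\end{theorem}

\begin{proof}
For $n=1$ this is Hitchin's theorem \cite{Hit81}. Let $n\ge2$. The twistor space $Z$ of $M$ is a contact Fano manifold \cite{Sal82}. By Theorem~\ref{thm:homog} it is an adjoint variety, so it is also the twistor space of a Wolf space \cite{Wolf65}. Two compact quaternionic-K\"ahler manifolds of positive scalar curvature with biholomorphic twistor spaces are homothetic \cite{LS94,LeB95}.
\end{proof}

\end{document}
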